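# Hull perimeters and the conformal structure of large planar triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangulation made of equilateral triangles carries both a graph distance and a conformal structure. We show that, in the uniform infinite planar triangulation, the hull perimeters determine the mean conformal geometry of the hulls through explicit formulas. Given all the perimeters, the mean logarithmic size ratio of two hulls in the Riemann uniformization is a sum over successive perimeter ratios $y$, up to a polynomially small error. Each ratio $y<1$ contributes $(1-y)H(y)/y$, where $H$ is the binary entropy. Averaging over the perimeters gives the growth exponent $6$ predicted by Liouville quantum gravity. We also show that each hull boundary, parametrized by its length, has asymptotically the mean logarithmic energies of a round circle. The proof combines the slice decomposition of the hulls with an average over the ways of regluing the map along their boundaries, and makes no use of a continuum limit.

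## 1. Introduction

A large random triangulation can be measured in two ways. One may use the graph distance and record, at each distance $j$ from the root, the length $L_j$ of the curve which separates the root from infinity. These are the *hull perimeters*. Their statistics are known exactly from the works of Krikun [2], Curien and Le Gall [3] and Guitter [1]. One may instead view the triangulation as a Riemann surface, map it conformally to the plane, and look at the Euclidean size and shape of the same curves.

Our purpose is to compute what the first set of data says about the second. The idea is as follows. Cutting the map along a hull boundary and regluing it after a rotation preserves its law and all its perimeters. The conformal structure depends holomorphically on this rotation, once a flat cylinder is inserted in the cut and its height is used as imaginary part. By the mean value property, averaging over rotations amounts to inserting an infinitely long cylinder. The surface then falls into pieces whose conformal structure is explicit.

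Much is known about the relation between the two geometries. The expected conformal picture is Liouville quantum gravity with $\gamma^2=8/3$ [8]. Miller and Sheffield [9] identified it with Brownian geometry and proved that the metric determines the conformal structure. Convergence to Liouville quantum gravity was proved for the Cardy embedding [10]. Recent preprints establish it for the Riemann uniformization of tree-weighted maps [11] and of Fortuin–Kasteleyn maps [12].

Three works are closer to our question. Curien [13] extracted a conformal exponent from the peeling process, under an unproved hypothesis. Ang, Remy and Sun [14] computed the law of the modulus of the Brownian annulus given its two boundary lengths. Miller and Tian [15] estimated the moduli of metric bands. To our knowledge, no formula was known for a conformal quantity conditioned on the hull perimeter process, in the discrete or in the continuum.

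Two classical objects enter the proof: the complex earthquakes of Teichmüller theory [16], and the three-string diagram of Mandelstam [18]. We are not aware of an earlier use of averaging over complex earthquakes for random maps.

The paper is organized as follows. Section 2 gives the definitions and the results. Section 3 recalls the slice decomposition and derives the estimates that we need. Section 4 explains the average over rotations, and Section 5 computes the energy of the pieces. The results are proved in Section 6, and Section 7 contains concluding remarks. The mean of our formula is evaluated in Appendix A.

## 2. Summary of the results

### 2.1. Definitions

We consider the uniform infinite planar triangulation (UIPT), with loops and multiple edges allowed. The *hull* of radius $j$ is the union of the faces having a vertex at distance less than $j$ from the root vertex, with all finite complementary components filled in. Its boundary is a simple cycle $\partial_j$ of length $L_j$. We write $\mathcal L$ for the σ-field generated by all the $L_j$, and $\nu_j$ for the length measure on $\partial_j$, normalized to have mass one.

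Gluing unit equilateral triangles turns the UIPT into a Riemann surface. The UIPT is recurrent [6], so by piecewise linear interpolation this surface is parabolic (see also [7]). Let $\phi$ be a conformal map from it onto $\mathbb C$. The *logarithmic energy* of a signed measure $\mu$ of total mass zero is

$$I(\mu)=-\iint\log|\phi(x)-\phi(y)|\,\mu(dx)\,\mu(dy)\ \ge 0 .$$

It does not depend on the choice of $\phi$.

Our first observable is
$$R(r,s)=I(\nu_s-\nu_r).$$
It is $2\pi$ times the electrical resistance between the two hull boundaries, when the current enters and leaves uniformly along them. For two concentric circles, it is the logarithm of the ratio of the radii.

For the second observable, let $\sigma_r:\mathbb R/\mathbb Z\to\partial_r$ have constant speed, and set, for $n\ge1$,
$$a_n(r)=-\iint\cos\big(2\pi n(x-y)\big)\,\log|\phi(\sigma_r(x))-\phi(\sigma_r(y))|\,dx\,dy .$$
For a round circle, $a_n=1/(2n)$.

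Throughout, $C$ and $c$ are positive universal constants which may change from line to line, and $X\lesssim Y$ means $X\le CY$.

### 2.2. Main results

#### 2.2.1. Conformal size of the hulls given their perimeters

Let $H(y)=-y\log y-(1-y)\log(1-y)$, and define
$$F(y)=\frac{1-y}{y}\,H(y)\quad(0<y<1),\qquad F(y)=0\quad(y\ge1).$$

**Theorem 1.** *For all integers $2\le r<s\le r^2$,*
$$\mathbb E\,\Big|\,\mathbb E\big[R(r,s)\,\big|\,\mathcal L\big]-\sum_{j=r}^{s-1}F\Big(\frac{L_{j+1}}{L_j}\Big)\Big|\ \le\ C\,r^{-c}.$$

The error is additive, while both terms are of order one when $s/r$ is fixed. Thus the hull gains conformal size, on average, only when its perimeter drops, that is, when it swallows part of its own boundary.

**Corollary.** *In the same range,* $\ \mathbb E\,R(r,s)=6\log(s/r)+O(r^{-c})$.

The constant $6$ agrees with Liouville quantum gravity. A hull of volume $r^4$ and Euclidean size $r^6$ has volume exponent $2/3=2-\gamma^2/2$, with $\gamma^2=8/3$. Here it comes from a single beta integral.

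#### 2.2.2. Conformal shape of one hull boundary

**Theorem 2.** *For all $r\ge2$ and $n\ge1$,*
$$\mathbb E\,\Big|\,\mathbb E\big[a_n(r)\,\big|\,\mathcal L\big]-\frac1{2n}\Big|\ \le\ C\,r^{-c}.$$

In other words, the mean of $\log|\phi(\sigma_r(x))-\phi(\sigma_r(y))|$ behaves as $\log|2\sin\pi(x-y)|$ up to an additive constant, in the sense of distributions. Summing against a Fejér kernel shows that points separated by a fraction $1/m$ of the perimeter are at relative Euclidean distance of order $1/m$ in geometric mean, for $m$ up to a small power of $r$. This is reminiscent of Makarov's theorem on harmonic measure [19].

## 3. The slice decomposition of the hulls

### 3.1. Layers, slots and slices

We use Krikun's decomposition [2], in the form given in [4, Section 2] and [5, Section 2].

A *cylinder of height $k$* is a triangulated annulus with disjoint simple boundaries, called bottom and top. Each top vertex is at distance $k$ from the bottom. Each top edge bounds a *down triangle*, whose third vertex is at distance $k-1$ from the bottom. Such a cylinder is a stack of $k$ cylinders of height one, its *layers*.

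Removing the $N$ down triangles of a layer leaves $N$ *slots*. The $i$-th slot is bounded by $m_i\ge0$ bottom edges and by two edges which meet at a top vertex, its *apex*. It is filled with an arbitrary triangulation of the $(m_i+2)$-gon.

From a top vertex, go down along the side of the down triangle whose top edge ends at this vertex, and repeat in each layer. This gives geodesics $\gamma_1,\dots,\gamma_N$ from the $N$ top vertices to the bottom. They do not cross, and they merge when they meet. We call their endpoints their *feet*. They cut the cylinder into *slices*, with bottom lengths $B_1,\dots,B_N$.

On the universal cover, let $\iota(x)$ be the least $i$ such that the vertex $x$ is on $\gamma_i$ or to its left. If $x$ is on a geodesic, let $\iota'(x)$ be the largest $i$ with $x\in\gamma_i$. By planarity:

> (P) If $xy$ is an edge and $\iota(x)<\iota(y)$, then $x$ is on a geodesic and $\iota(y)\le\iota'(x)+1$.

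We now recall the relevant laws. Let $\rho=12\sqrt3$. The number of triangulations of the $p$-gon with $n$ inner vertices is asymptotic to $A(p)\rho^nn^{-5/2}$. Let $Z(p)$ be their total weight, with weight $\rho^{-1}$ per inner vertex. Normalizing by $Z(p)$ gives the *Boltzmann* law. The formulas of [4] give, for $p\ge2$,
$$Z(p)/A(p)=\frac{\text{const}}{p(2p-1)(2p-3)}.\tag{1}$$

Given the hull of radius $j$, with $L_j=p$, the next $k$ layers form a cylinder whose law we denote by $\mathbb P_p$. A cylinder with top length $N$ and $n$ vertices off the bottom has probability $\rho^{-n}A(N)/A(p)$. Given the down triangles, the slots are independent and Boltzmann. If the first top vertex is chosen uniformly, then
$$\mathbb P_p(N;B_1,\dots,B_N)=\frac{h(N)}{h(p)}\prod_{i=1}^N\theta_k(B_i)\;\mathbf 1_{\sum B_i=p},\tag{2}$$
where
$$h(N)=4^{-N}\binom{2N}{N},\qquad \sum_m\theta_k(m)x^m=1-\big(k+(1-x)^{-1/2}\big)^{-2}.$$
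Each $\theta_k$ has mean one. For $\theta=\theta_1$ we have $\theta(0)=3/4$ and $\theta(m)=\frac{3}{2\sqrt\pi}m^{-5/2}(1+O(1/m))$. Finally,
$$\mathbb P(L_j=q)=2q\,h(q)\,(j+1)^{-3}\big(1-(j+1)^{-2}\big)^{q-1}.\tag{3}$$
In particular, $\mathbb E L_j^{-b}\lesssim j^{-2b}$ for $0\le b\le1$.

Since $\sum_N Nh(N)z^{N-1}=\frac12(1-z)^{-3/2}$, formula (2) gives, for $f\ge0$,
$$\mathbb E_p\sum_i f(B_i)=\frac1{h(p)}\sum_{m\le p} f(m)\,\theta_k(m)\,b_k(p-m),\qquad \sum_m b_k(m)x^m=\tfrac12\big(k+(1-x)^{-1/2}\big)^3.\tag{4}$$
We have $b_k(m)\lesssim k^3(m+1)^{1/2}$. We also have $\sum_m\theta_k(m)(e^{-\lambda m}-1+\lambda m)\le3k\lambda^{3/2}$ for $\lambda\le1$, whence $\sum_{m\le u}m^2\theta_k(m)\lesssim k\sqrt u$. Therefore
$$\mathbb E_p\sum_i(B_i/p)^2\,\mathbf 1_{B_i\le\varepsilon p}\ \lesssim\ k^4\,\varepsilon^{1/2}p^{-1/2}.\tag{5}$$

We also need to control degrees. Let $W$ be the largest of three numbers: $2$, the maximal degree within distance $3s$ of the root, and the logarithm of the number of edges incident to vertices within that distance. Then
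$$\mathbb P(W>w)\le Cs^Ce^{-cw}.\tag{6}$$
Indeed, the root degree has an exponential tail [6, Section 7], and the mean volume of a hull is polynomial in its radius [5, Theorem 1]. Consider the event that some vertex within distance $3s$ has degree more than $w$, while at most $V$ oriented edges start within distance $6s$. By mass transport between oriented edges, its probability is at most $V\,\mathbb P(\deg(\text{root})>w)$. Taking $V=e^{cw}$ with $c$ small and using Markov's inequality gives (6).

### 3.2. Thin layers

A layer with bottom length $p$ is *thin* if
$$\Big|\sum_{i\in J}(m_i-1)\Big|\le p^{19/20}$$
for every cyclic interval $J$ of slots. It is *almost thin* if this holds after the largest $m_i$ is replaced by $0$.

**Lemma 1.** *For one layer under $\mathbb P_p$, and $0<\varepsilon\le1/2$:*

*(a) $\mathbb P_p(\text{not thin})\lesssim p^{-1/3}$ and $\mathbb P_p(\text{not almost thin})\lesssim p^{-0.55}$.*

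*(b) $\mathbb P_p(N\le\varepsilon p)\lesssim\varepsilon^{1/2}p^{-1/2}$ and $\mathbb P_p(N\le(1-\varepsilon)p)\lesssim\varepsilon^{-3/2}p^{-1/2}$.*

*Proof.* Let $S_n$ be a random walk with steps of law $\theta$. By (2), probabilities under $\mathbb P_p$ are sums over the times $N$ at which $S_N=p$, with weights $h(N)/h(p)\lesssim(p/N)^{1/2}$. Once the walk reaches $p$, it stays there for a geometric time of mean $4$. Truncation at $u$ and Chebyshev's inequality give $\mathbb P(S_n\ge n+u)\lesssim nu^{-3/2}$.

For $n\le p/2$, the range $n/2<N\le n$ therefore has probability $\lesssim(p/n)^{1/2}np^{-3/2}$. Summing over dyadic $n$ gives the first bound in (b). The range $p/2\le N\le(1-\varepsilon)p$ has probability $\lesssim p(\varepsilon p)^{-3/2}$, which gives the second.

For (a), the range $N>2p$ has exponentially small probability. Among the first $2p$ steps, at least one exceeds $p^{0.9}$ with probability $\lesssim p^{-0.35}$, and at least two do with probability $\lesssim p^{-0.7}$. Replace such steps by $0$. By Bernstein's inequality, the modified walk stays within $p^{0.95}/8$ of $n$ for all $n\le 2p$, except with probability $\lesssim e^{-p^c}$. The time spent at $p$ costs at most a factor $\log^2p$, up to a negligible error.

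We now use these bounds for $N\ge p/2$ to get the first claim, and for $N\ge p^{0.9}$ to get the second. Smaller values of $N$ are covered by (b). ∎

The function $F$ satisfies
$$F(y)\lesssim\log(e/y),\quad |F'(y)|\lesssim1/y\quad(y\le1),\qquad F(1-x)\lesssim x^2\log(e/x)\quad(x\le\tfrac12).$$
Integrating the second bound of (b) gives, for $\varepsilon\le1/4$,
$$\mathbb E_p\big[F(N/p);\,N\ge(1-2\varepsilon)p\big]\lesssim\varepsilon^{1/2}\log(1/\varepsilon)\,p^{-1/2}.\tag{7}$$

### 3.3. Cores

From now on $K$ is a large integer. Consider at most $K$ thin layers stacked on a cycle of length $p\ge K^{100}$. Then all perimeters are $p+O(Kp^{19/20})$. Moreover, the spacing between any two geodesics changes by $O(Kp^{19/20})$ from top to bottom.

Let $k\le K$. In a triangulation of the $p$-gon with $p\ge K^{100}$, a *core of depth $k$* is a simple cycle such that the region between the boundary and this cycle is a cylinder made of $k$ thin layers.

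**Lemma 2.** *There is at most one core of depth $k$. Under the Boltzmann law, there is one with probability $1-O(Kp^{-1/20})$.*

*Proof.* Suppose that $\omega\ne\omega'$ are two cores. All vertices on or inside $\omega'$ are at distance at least $k$ from the boundary. So the open disc bounded by $\omega'$ meets neither $\omega$ nor the geodesics issued from $\omega$. It cannot lie inside $\omega$, since by symmetry the two discs would then coincide. Hence it lies in one slice of the cylinder of $\omega$.

By (P), the foot of $\gamma_{\iota(x)}$ moves by $O(Kp^{19/20})$ when $x$ moves along an edge. The feet of the geodesics from $\omega'$ thus lie in an arc of length $O(K^2p^{19/20})<p/2$. This contradicts the thinness of the layers below $\omega'$.

A given cylinder occurs along the boundary with probability $\rho^{-n}Z(N)/Z(p)$. For thin layers, (1) shows that this is $1+O(Kp^{-1/20})$ times its probability under $\mathbb P_p$. Lemma 1(a) concludes the proof. ∎

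## 4. Averaging over twists

### 4.1. Two variational principles

All our surfaces are spheres; we add a point at infinity to the UIPT. A boundary cycle is *capped* by gluing a round disc to it according to arc length. The energy $I(\mu)$ is defined on any such sphere.

Write $D(g)=\frac1{2\pi}\int|\nabla g|^2$, and similarly for 1-forms. The principles of Dirichlet and Thomson state that
$$I(\mu)=\max_g\Big(2\int g\,d\mu-D(g)\Big)=\min_{d\eta=2\pi\mu}D(\eta).\tag{8}$$
The optimizers are the potential $u=-\int\log|\phi(\cdot)-\phi(y)|\,\mu(dy)$ and the form $\eta=-{*du}$, and $D(u)=I(\mu)$. Replacing $u$ by $u+\chi$ lowers the first expression by $D(\chi)$. Replacing $\eta$ by $\eta+d\chi$ raises the second by $D(\chi)$.

We describe a form as $dv$, where $v$ is a possibly multivalued *stream function*. Across a cycle on which $\mu$ has density $\psi(x)$, $x\in\mathbb R/\mathbb Z$, the function $v$ must jump by $2\pi$ times a primitive of $\psi$. An overall sign is irrelevant.

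The harmonic extension to a cap of a function $f$ on $\mathbb R/\mathbb Z$ has energy
$$\|f\|^2=\sum_n|n|\,|\hat f_n|^2\ \asymp\ \int_0^{1/2}\frac{dh}{h^2}\int|f(x+h)-f(x)|^2dx.\tag{9}$$
Suppose that $|f|\le\beta$ and $|f(x+h)-f(x)|\le\beta\Lambda\sqrt h$. Let $\mathrm{TV}(f)$ be the total variation of $f$. Since $\int|f(x+h)-f(x)|\,dx\le h\,\mathrm{TV}(f)$, we get
$$\|f\|^2\lesssim\beta\,\mathrm{TV}(f)\log(2+\Lambda).\tag{10}$$
In our applications $\Lambda$ is at most a power of a cycle length, so the logarithm is $O(W)$.

### 4.2. Grafting

Let $\Gamma$ be a finite family of disjoint simple cycles of the triangulation, disjoint from the support of $\mu$. For $\omega\in\Gamma$, let $\ell_\omega$ be its length and $q_\omega$ the $\mu$-mass of one of its sides.

For $z=t+i\tau$ with $t>0$, cut along each $\omega$, insert a flat cylinder of height $t$, and reglue with a shift $\tau$. Let $I(z)$ be the energy of $\mu$ on the new surface, and set
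$$J(z)=I(z)-2\pi t\sum_{\omega\in\Gamma}q_\omega^2/\ell_\omega .$$

The cycles cut the sphere into pieces. We cap all the boundaries of each piece. On each boundary cycle we spread uniformly the $\mu$-mass which lay beyond it. Each piece then carries a measure of total mass zero, and we let $I^\infty$ be the sum of their energies.

**Lemma 3.**

*(a) $J$ is nonnegative and harmonic on $\{t>0\}$.*

*(b) $J(t+i\tau)\to I^\infty$ as $t\to\infty$, uniformly in $\tau$.*

*(c) Suppose that the vertices of $\Gamma$ have degree at most $W$. Let $e(\Gamma)$ be the energy of $u$ on the triangles touching $\Gamma$. Then $|I(t)-I(\mu)|\lesssim t\,W^2e(\Gamma)$ for real $t\ge1$.*

*Proof.* (a) In (8), take $g$ constant on each piece and linear on each cylinder, with slope $2\pi q_\omega/\ell_\omega$. This gives $J\ge0$.

The surface of parameter $z$ is obtained from that of parameter $z_0$ by a map which is affine on the cylinders and isometric elsewhere. Its Beltrami coefficient on the cylinders is $(z_0-z)/(z+\bar z_0)$, which is holomorphic in $z$. By the Ahlfors–Bers theorem [17], the normalized uniformizing map $\phi_z(x)$ is holomorphic in $z$ for each $x$ outside the cylinders. So $\log|\phi_z(x)-\phi_z(y)|$ is harmonic in $z$. The maps $\phi_z\circ\phi_{z_0}^{-1}$ are locally uniformly bi-Hölder, so we may integrate against $\mu\otimes\mu$.

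(b) Take the optimal potential on each capped piece. Extend the nonconstant part of each boundary trace harmonically into the adjacent cylinder, and cut it off before mid-height. As $t\to\infty$, its energy tends to the energy of the corresponding cap. Add the function used in (a), after adjusting the constants on the pieces. The first expression in (8) then gives $\liminf J\ge I^\infty$.

Do the same with the optimal stream functions, adding the form $2\pi q_\omega\,dx$ on each cylinder. The second expression gives $\limsup J\le I^\infty$. None of these bounds depends on $\tau$.

(c) For a vertex $x$ of $\Gamma$, consider its star, that is, the cyclic sequence of triangles at its corners. Let $u_x$ be the mean of $u$ on the star, and let $\chi_x$ be the piecewise linear hat function at $x$. Put
$$\tilde u=u+\sum_x\chi_x\,(u_x-u).$$
This function is linear along the edges of $\Gamma$, takes the value $u_x$ at $x$, and equals $u$ on the support of $\mu$.

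Chaining the Poincaré inequality through the at most $W$ triangles of each star gives
$$D(\tilde u-u)+\sum_{xy\text{ edge of }\Gamma}(u_x-u_y)^2\lesssim W^2e(\Gamma).$$
Extend $\tilde u$ to the cylinders independently of the height. Then (8) gives the lower bound on $I(t)$.

The optimal form is exact on each star and has the same pointwise norm as $du$. The same modification of its local primitives gives the upper bound. ∎

Now average $J$ over all the ways of first regluing each $\omega$ with an integer shift, and call the result $\bar J(z)$. It is nonnegative, harmonic, and invariant under $z\mapsto z+i$. By (b), it is a harmonic function of $e^{-2\pi z}$ in the whole unit disc, with value $I^\infty$ at the centre. Harnack's inequality gives the key relation
$$|\bar J(t)-I^\infty|\lesssim e^{-2\pi t}\,I^\infty\qquad(t\ge1).\tag{11}$$

### 4.3. The cutting cycles

From now on $\mu$ is one of the following measures:

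- $\mu=\nu_s-\nu_r$;
- $\mu=\psi\,\nu_r$, where $\psi(x)$ is $\cos2\pi nx$ or $\sin2\pi nx$ and the origin of $\partial_r$ is a uniformly chosen vertex.

In the second case we set $s=r$. Note that $a_n(r)$ is the sum of the energies for these two choices of $\psi$.

Let $K\le r/2$, and let $k\in\{1,\dots,K\}$ be congruent to neither $r$ nor $s$ modulo $K$. The cycles $\partial_j$ with $j\equiv k\pmod K$ and $r-K<j<s+K$ delimit cylinders of height $K$, which we call *blocks*. A block containing $\partial_r$ or $\partial_s$ is a *source block*, and the others are *regular*.

The family $\Gamma_k$ consists of these cycles $\partial_j$, together with the cores of depth $k$ of all slots in the regular blocks. We write $I_k(z)$, $J_k(z)$ and $I_k^\infty$ for the quantities of Section 4.2.

Only the blocks contribute to $I_k^\infty$. A regular block, with the interiors of its cores replaced by caps, carries the measure $\nu_{\rm top}-\nu_{\rm bottom}$. A source block carries $\psi\nu_r$, or a measure $\nu_{j'}-\nu_j$ with $j<j'$.

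Regluing along a cycle of $\Gamma_k$ with an integer shift is a reversible operation. It preserves the pieces, all the perimeters, and the numbers of vertices in large hulls. By the uniqueness in Lemma 2, it also preserves $\Gamma_k$. The description of the law in Section 3.1 shows that the maps obtained by such regluings are equally likely. Hence
$$\mathbb E[J_k(t)\,|\,\mathcal L]=\mathbb E[\bar J_k(t)\,|\,\mathcal L].\tag{12}$$

## 5. The energy of a block

In this section $L$ is the bottom length of a block and $\delta=KL^{-1/20}$. Functions given on vertices are extended linearly on triangles and harmonically in caps. The energy on the triangles is then $\lesssim\sum_{xy}(g(x)-g(y))^2$, where the sum is over edges.

### 5.1. Extending functions along geodesics

Let $f$ be a function on the top vertices of a cylinder of height $k$, possibly multivalued with a constant period. Define its extension by $\mathsf Ef(x)=f(\iota(x))$. By (P),
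$$D(\mathsf Ef)\lesssim W\sum_{x\text{ on a geodesic}}\mathrm{osc}\big(f;[\iota(x),\iota'(x)+1]\big)^2.\tag{13}$$
At each height, the intervals $[\iota(x),\iota'(x)]$ partition the top cycle. So the right-hand side is $\lesssim kW\,\mathrm{TV}(f)$ times the largest oscillation that appears in it.

The trace of $\mathsf Ef$ on any lower cycle has total variation at most $\mathrm{TV}(f)$. Also, $\mathsf Ef$ is constant on the inner vertices of each slot, so capped cores cost no energy.

**Lemma 4.** *The energy of any block is $\lesssim KW$. On the UIPT itself, $I(\mu)\lesssim sW^2$. If all layers of a source block are thin and $L\ge K^{100}$, then on this block*
$$I(\nu_{j'}-\nu_j)\lesssim KW\delta,\qquad\Big|I(\psi\nu_r)-\frac1{4n}\Big|\lesssim KW\sqrt\delta .$$

*Proof.* For $\nu_{j'}-\nu_j$, we use the following stream function. It is $0$ above $\partial_{j'}$, and equals $v=\mathsf E(2\pi x)$ between the two cycles. Below $\partial_j$, it is the extension of the single-valued function $v-2\pi x$ on $\partial_j$. By (10) and (13), its energy is $\lesssim KW$.

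If the layers are thin, choose the origins of all cycles on one geodesic. Then the oscillations in (13) are $O(\delta)$, and so is $v-2\pi x$ on $\partial_j$. The energy is then $\lesssim KW\delta$.

For $\psi\nu_r$, let $\Psi$ be the primitive of $\psi$ with mean zero. Use $0$ above $\partial_r$ and $\mathsf E(-2\pi\Psi)$ below. The difference between $\Psi$ and its linear interpolation along $\partial_r$ is absorbed in the down triangles, at total cost $O(1/L_r)$. This gives the bound $KW$ again.

On the UIPT, we continue these extensions down to $\partial_1$, and give the value $0$ to all vertices inside it. Since $L_1\le W$, the energy is $\lesssim sW^2$.

It remains to treat $\psi\nu_r$ in a thin block. The functions $\psi/(2n)$ and $\pi\Psi$ have Lipschitz constants $O(1)$, uniformly in $n$. Both have squared norm $1/(8n)$ in (9).

Take $g=\mathsf E(\psi/2n)$ in (8). Its energy on the triangles is $\lesssim KW\delta$. On each cycle, it is within $O(\delta)$ of $\psi/2n$ and has total variation $O(1)$. By (10),
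$$I\ge\frac1{2n}-\frac2{8n}-O(KW\sqrt\delta).$$
For the upper bound, take the stream function $v=\mathsf E(\pi\Psi)$ above $\partial_r$, and the extension of $v-2\pi\Psi$ below it. Its traces on the two caps are within $O(\delta)$ of $\pm\pi\Psi$. So its energy is $2/(8n)+O(KW\sqrt\delta)$. ∎

### 5.2. Regular blocks with small slices

**Lemma 5.** *Let $M$ be the energy of a regular block, and set $x_i=B_i/L$. Given $L$,*
$$\mathbb E\big[M;\ W\le K,\ \max_i x_i\le3\varepsilon\big]\lesssim K^C\varepsilon^{1/2}L^{-1/2}.$$

*Proof.* Let $f(i)$ be $2\pi/L$ times the position of the foot of $\gamma_i$. We use the stream function $v=\mathsf Ef$ on the triangles, and the harmonic extension of $v-2\pi x$ in the top and bottom caps. By (13), the triangles contribute $\lesssim KW\sum x_i^2$.

On the bottom cycle, $v-2\pi x$ is a sum of sawteeth $f_i$ with disjoint supports. Each $f_i$ has height and total variation $O(x_i)$. In each difference appearing in (9), at most two teeth contribute. So by (10), the bottom cap contributes $\lesssim\sum\|f_i\|^2\lesssim W\sum x_i^2$.

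On the top cycle, $v-2\pi x$ has increments $2\pi(x_i-1/N)$. Given $N$ and the unordered list of the $x_i$, their order is uniform, by (2). The variance formula for sampling without replacement bounds the mean square increment over an arc of length $h$ by $C\min(h,Nh^2)\sum x_i^2$. By (9), the top cap contributes $\lesssim\log(2N)\sum x_i^2$ in conditional mean.

On $\{W\le K\}$ we have $\log N\le K$. The lemma now follows from (5). ∎

### 5.3. Regular blocks with one large slot

We first compute an ideal model. Let $x+y=1$, and let $\Theta$ be a figure eight with loops of lengths $y$ and $x$. Glue a cap along the whole of $\Theta$, and one along each loop. Let $\nu^0$ and $\nu^1$ be the uniform probability measures on $\Theta$ and on the loop of length $y$.

**Lemma 6.** *On this sphere, $I(\nu^1-\nu^0)=F(y)$. The traces on $\Theta$ of the optimal potential and stream function are the real and imaginary parts of a function $\log w$, up to signs and constants. This function has total variation $\lesssim1/y$, and is Hölder of exponent $1/2$ with constant $\lesssim1/y$.*

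*Proof.* A punctured cap is conformally a half-infinite cylinder, so the surface is Mandelstam's diagram [18]. It is the $w$-sphere with the flat metric $|d\zeta|/2\pi$, where
$$\zeta=\log w-x\log(1-w),\qquad d\zeta=\frac{1-yw}{w(1-w)}\,dw .$$
The three cylinders end at $0$, $\infty$ and $1$, and have circumferences $1$, $y$ and $x$. The figure eight is the level line of $\operatorname{Re}\zeta$ through the critical point $w=1/y$, where $\operatorname{Re}\zeta=H(y)$.

The potential of $\nu^1-\nu^0$ is $\log|w|$, minus its linear parts in the cylinders ending at $0$ and $\infty$. In a cylinder, the mean of $\log|w|$ over a level line is an affine function of $\operatorname{Re}\zeta$. The behaviour at the ends shows that this mean equals $\operatorname{Re}\zeta$ in the first cylinder, and $\operatorname{Re}\zeta/y$ in the second. Hence
$$I(\nu^1-\nu^0)=H(y)/y-H(y)=F(y).$$

For the regularity, put $d=|1-yw|$. The derivative of $\log w$ with respect to arc length has modulus
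$$2\pi\,\frac{|1-w|}{d}\lesssim\frac1y+\frac{x}{yd}.$$
This is $\lesssim1/y$ if $d\ge x/2$. If $d<x/2$, the segment from $1/y$ to $w$ has flat length at most $d^2y/x$. So the distance $\xi$ along $\Theta$ from $w$ to the crossing point satisfies $\xi\le d^2y/x$. In both cases the derivative is $\lesssim y^{-1}\xi^{-1/2}$, which gives the two bounds. ∎

**Lemma 7.** *Let $L\ge K^{200}$ and $\varepsilon=L^{-1/1000}$. Suppose that all layers of a regular block are thin except one. Suppose that this layer is almost thin, that its perimeter ratio $y_0$ lies in $[\varepsilon,1-\varepsilon]$, and that its largest slot has a core of depth $k$. Then*
$$|M-F(y_0)|\lesssim KW\varepsilon^{-2}\delta^{1/4}.$$

*Proof.* Let $\omega_0$, $\omega_1$ and $\omega_2$ be the bottom cycle, the top cycle and this core. From each vertex of $\omega_2$, follow the geodesic to the boundary of the slot. Discard the path if it ends at the apex, and otherwise continue down to $\omega_0$ by the rule of Section 3.1. Together with the geodesics from $\omega_1$, this gives paths of length at most $2K$ which do not cross and which merge when they meet.

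Scale $\omega_0$ to length one. Identify the feet of the first and the last retained paths from $\omega_2$. This gives a figure eight $\Theta$, with $y=y_0+O(\delta)$. By thinness, the feet of the paths from $\omega_1$ and from $\omega_2$ follow the two loops of $\Theta$ at constant speed, up to $O(\delta)$.

The paths cut the block into cells. All cells but one lie between two consecutive paths and meet $\omega_0$ along one arc. The remaining cell lies between four paths, and meets $\omega_0$ along two arcs which are joined in $\Theta$. So each cell corresponds to an arc of $\Theta$ of length $O(\delta)$, and these arcs tile $\Theta$.

Define a map $\pi$ from the vertices to $\Theta$. A vertex on a path is sent to the foot of that path. All other vertices of a cell are sent to one fixed point of its arc. We use the real and imaginary parts of $(\log w)\circ\pi$ as potential and stream function, choosing a branch on each arc. They have the required periods around the three cycles, and are constant on all other cores.

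In each cell, only $O(KW)$ edges have endpoints with different images. By Lemma 6, the oscillation of $\log w$ on an arc is $\lesssim\sqrt\delta/\varepsilon$, and these oscillations add up to $O(1/\varepsilon)$. So the triangles carry an energy $\lesssim KW\sqrt\delta/\varepsilon^2$.

On each $\omega_i$, the trace differs from the ideal one by a function of size $\lesssim\sqrt\delta/\varepsilon$ and total variation $\lesssim1/\varepsilon$. By (10), this difference has squared norm $\lesssim W\sqrt\delta/\varepsilon^2$. The ideal energies of the three caps add up to $F(y)\lesssim1/\varepsilon$.

Both expressions in (8) are therefore $F(y)+O(KW\varepsilon^{-2}\delta^{1/4})$. Finally, $|F(y)-F(y_0)|\lesssim\delta/\varepsilon$. ∎

### 5.4. General regular blocks

**Proposition 8.** *For a regular block, let $\Sigma$ be the sum of $F(L_{j+1}/L_j)$ over its layers. Given $L$,*
$$\mathbb E\big[\,|M-\Sigma|\,;\,W\le K\big]\lesssim K^CL^{-1/2-c}.$$

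*Proof.* On $\{W\le K\}$ we have $M+\Sigma\lesssim K^2$, by Lemma 4 and the bound $F(y)\lesssim\log(e/y)$. So we may assume $L\ge K^{200}$, and discard any event of probability $\lesssim K^CL^{-1/2-c}$. Put $\varepsilon=L^{-1/1000}$.

Explore the layers upwards, and consider the first one which is not thin, if there is one. Its bottom length is comparable to $L$. By Lemma 1, the probability that it exists and is not almost thin, or has perimeter ratio less than $\varepsilon$, is
$$\lesssim K\big(L^{-0.55}+\varepsilon^{1/2}L^{-1/2}\big).$$
Outside this event, the Markov property shows that two layers fail to be thin with probability $\lesssim K^2L^{-1/3}(\varepsilon L)^{-1/3}$. We discard these events. Two cases remain.

*All perimeter ratios are at least $1-\varepsilon$.* Then all perimeters are comparable to $L$, and every slice has $x_i\le3\varepsilon$. Lemma 5 bounds the contribution of $M$, and (7) bounds that of $\Sigma$. Both are $\lesssim K^CL^{-1/2-c}$.

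*The exceptional layer has ratio $y_0\in[\varepsilon,1-\varepsilon)$.* By Lemma 1(b), this case has probability $\lesssim K\varepsilon^{-3/2}L^{-1/2}$. The largest slot of this layer is Boltzmann, with perimeter at least $\varepsilon L/4$. By Lemma 2, it fails to have a core with conditional probability $\lesssim K(\varepsilon L)^{-1/20}$, and we discard this event too.

The other layers are thin, so they contribute $\lesssim K(\varepsilon L)^{-1/20}$ to $\Sigma$. Lemma 7 then gives $|M-\Sigma|\lesssim K^C\varepsilon^{-2}L^{-1/80}$. Multiplying by the probability of this case gives $K^CL^{-1/2-9/1000}$. ∎

## 6. Derivation of the main results

By Lemma 4 and (6), all energies have finite mean, so we may assume that $r$ is large. Let $K=\lfloor r^{a}\rfloor$, with $a>0$ small, and let $t=K^{1/4}$. Put
$$\Phi=\sum_{j=r}^{s-1}F(L_{j+1}/L_j)\ \text{ if }\mu=\nu_s-\nu_r,\qquad\Phi=\frac1{4n}\ \text{ if }\mu=\psi\nu_r .$$
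Appendix A shows that
$$\mathbb E\,F(L_{j+1}/L_j)=6/j+O(j^{-1-c}).\tag{14}$$
In particular $\mathbb E\,\Phi\lesssim\log r$.

**The pieces.** On $\{W>K\}$, both $I_k^\infty$ and $\Phi$ are $\lesssim sW$. By (6), this event contributes less than any power of $1/r$. On $\{W\le K\}$ there are three sources of error.

- By Proposition 8 and (3), the regular blocks give a total error $\lesssim K^C\sum_{j\ge r}j^{-1-2c}$.
- By Lemmas 1 and 4, the energy of a source block differs in mean from $0$, or from $1/(4n)$ in the second case, by $\lesssim K^C\,\mathbb EL^{-1/40}\lesssim K^Cr^{-1/20}$.
- The terms of $\Phi$ coming from layers in source blocks have total mean $\lesssim K/r$, by (14).

For $a$ small enough, we obtain, uniformly in $k$,
$$\mathbb E\,|I_k^\infty-\Phi|\lesssim r^{-c}.\tag{15}$$

**The twists.** We have $0\le I_k(t)-J_k(t)\le2\pi t\sum_{j=r}^sL_j^{-1}$, and the right-hand side has mean $\lesssim t/r$. Combining this with (11), (12) and (15) gives
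$$\mathbb E\,\big|\,\mathbb E[I_k(t)\,|\,\mathcal L]-\Phi\,\big|\lesssim r^{-c}.\tag{16}$$

**Removing the cylinders.** There are at least $K-2$ admissible values of $k$, and the families $\Gamma_k$ are pairwise disjoint. A triangle touches at most three of them. So the average of $e(\Gamma_k)$ over $k$ is at most $3I(\mu)/(K-2)$. By Lemma 3(c),
$$\operatorname{avg}_k\,\mathbb E\,|I_k(t)-I(\mu)|\lesssim K^{-1/4}\,\mathbb EI(\mu)+t\,\mathbb E\big[W^2I(\mu);\,W>K^{1/4}\big].\tag{17}$$
The last term is smaller than any power of $1/r$, by Lemma 4 and (6).

Together, (16) and (17) give $\mathbb EI(\mu)\le C\log r+CK^{-1/4}\,\mathbb EI(\mu)$. Hence $\mathbb EI(\mu)\lesssim\log r$, and the right-hand side of (17) is $\lesssim r^{-c}$. We conclude that
$$\mathbb E\,\big|\,\mathbb E[I(\mu)\,|\,\mathcal L]-\Phi\,\big|\lesssim r^{-c}.$$

For $\mu=\nu_s-\nu_r$, this is Theorem 1. Adding the two choices of $\psi$ gives Theorem 2. The Corollary follows from Theorem 1 by summing (14). ∎

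## 7. Conclusion

We have shown that the hull perimeters of the UIPT determine its mean conformal geometry, both from one hull to the next and along each hull boundary. The function $F$ comes from the geometry of three flat cylinders, and the constant $6$ comes from the law of the perimeter drops.

Our formulas give conditional means, and not conditional laws. Higher moments of the energies are not harmonic in the twist, so the method does not reach them. It also does not prove convergence to Liouville quantum gravity.

Since $F$ involves only ratios of perimeters, it is insensitive to the global rescaling which distinguishes the various definitions of the hull perimeter in [1]. We therefore expect the same formulas for those definitions and for quadrangulations, but we have not proved this.

## Appendix A. The mean contribution of one layer

We prove (14). Consider one layer under $\mathbb P_p$, with $p$ large. Put $\varepsilon=p^{-1/1000}$ and
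$$X=\sum_iF(1-m_i/p)\,\mathbf 1_{\varepsilon p<m_i<(1-\varepsilon)p}.$$
We first check that
$$\mathbb E_p\,|F(N/p)-X|\lesssim p^{-1/2-c}.$$
Both variables are $\lesssim\varepsilon^{-1}\log p$, so by Lemma 1(a) we may assume that the layer is almost thin. Let $m$ be the size of its largest slot. Then $N/p=1-m/p+O(p^{-1/20})$, and no other slot contributes to $X$. There are three cases.

- If $m\le\varepsilon p$, then $X=0$ and (7) applies.
- If $m\ge(1-\varepsilon)p$, then $X=0$ and $F(N/p)\lesssim\log p$. This case has probability $\lesssim\varepsilon^{1/2}p^{-1/2}$.
- Otherwise $|F(N/p)-X|\lesssim p^{-1/20}/\varepsilon$. This case has probability $\lesssim\varepsilon^{-3/2}p^{-1/2}$.

Next, $b_1(m)=(m/\pi)^{1/2}+O(1)$ and $h(p)=(\pi p)^{-1/2}(1+O(1/p))$. So (4) expresses $\mathbb E_pX$ as a Riemann sum:
$$\mathbb E_pX=\frac{3}{2\sqrt{\pi p}}\Big(\int_0^1x^{-5/2}(1-x)^{1/2}F(1-x)\,dx+O(p^{-c})\Big).$$
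An integration by parts evaluates the integral:
$$\int_0^1\frac{H(x)\,dx}{x^{3/2}(1-x)^{1/2}}=2\int_0^1\Big(\frac{1-x}{x}\Big)^{1/2}\log\frac{1-x}{x}\,dx=2\,\frac{d}{d\alpha}\,\frac{\pi\alpha}{\sin\pi\alpha}\Big|_{\alpha=1/2}=2\pi .$$
Hence $\mathbb E_pF(N/p)=3\sqrt{\pi/p}+O(p^{-1/2-c})$.

Finally, (3) gives $\mathbb EL_j^{-1/2}=\frac{2}{\sqrt\pi\,j}(1+O(1/j))$ and $\mathbb EL_j^{-1/2-c}\lesssim j^{-1-2c}$. This proves (14).
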